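# K-theory and genotypes at all primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc proved that for $p$ odd, the genome of a finite $p$-group $P$ is the $p$-torsion part of $K_1(\mathbb QP)$. We show that $K$-theory determines the genome at every prime. More generally, the rational group algebras of two finite nilpotent groups are Morita equivalent if and only if their $K$-theory spectra are equivalent. It is enough to know the $K$-groups up to degree 3 with the action of the stable stems, or up to degree 2 with the action of $K_*(\mathbb Q)$. Both bounds are optimal, and the theorem fails for solvable groups. We also extend to $p=2$ the description of the torsion of $K_1(\mathbb QP)$ as a biset functor.

## 1. Introduction

Let $p$ be a prime and $P$ a finite $p$-group. Each simple $\mathbb QP$-module is induced from the faithful simple module of a section of $P$ which is cyclic, dihedral, semidihedral or generalized quaternion [Ro]. This section is its *genotype* [Ba, B1], and the product $\Gamma(P)$ of the genotypes is the *genome* of $P$. For odd $p$, Bouc [B2] identifies $\Gamma(P)$ with the $p$-torsion part of $K_1(\mathbb QP)$ and computes the resulting action of bisets. For $p=2$ the genome need not be abelian, and we shall see that $K_1$ does not even determine it.

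Our main result, Theorem 4.3, removes the restriction on $p$ and applies to all finite nilpotent groups $G$. The genomes of the Sylow subgroups of $G$ are determined by each of the following:

- the homotopy type of the spectrum $K(\mathbb QG)$;
- the groups $K_j(\mathbb QG)$ for $j\le3$, with the action of the Hopf maps $\eta$ and $\nu$;
- the groups $K_j(\mathbb QG)$ for $j\le2$, with the action of $K_*(\mathbb Q)$.

The proof measures how divisible by 2 certain products with classes of simple modules are. Section 5 describes the torsion of $K_1(\mathbb QP)$ and the action of bisets on it, for all $p$.

Section 7 shows that neither degree bound can be lowered, even for 2-groups. It also gives two solvable groups whose group algebras have equivalent $K$-theory spectra but non-isomorphic centres. Non-isomorphic algebras with the same $K$-theory are known; see Tabuada and Van den Bergh [TV], and Komiya [Ko] for rings of integers. The difficulty is to obtain them as group algebras. This is done by Theorem 6.2: up to a positive multiple, any integral combination of Morita classes of group algebras is a difference of just two of them.

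One question is left open. We do not know whether the groups $K_j(\mathbb QP)$ for all $j\geq 0$, taken without any operations, determine the genome of a 2-group. We prove that those with $j\le2$ do not.

## 2. Review of K-theory

**2.1.** Algebras are finite dimensional and semisimple over $\mathbb Q$, and $K(A)$ is the $K$-theory spectrum of $A$. The graded group $K_*(A)$ is a module over $K_*(\mathbb Q)$, hence over the ring $\pi_*^s$ of stable stems. The generator $\eta$ of $\pi_1^s$ acts as $\{-1\}\in K_1(\mathbb Q)$. We fix a generator $\nu$ of $\pi_3^s\cong\mathbb Z/24$.

A finitely generated $(B,A)$-bimodule induces a map $K(A)\to K(B)$, which is $K_*(\mathbb Q)$-linear on homotopy groups. Up to homotopy, direct sums of bimodules give sums of maps, and tensor products give composites.

For a simple $A$-module $V$, put $\Delta_V=\operatorname{End}_A(V)^{op}$. Then $K_*(A)=\bigoplus_VK_*(\Delta_V)$. For $x\in K_j(\mathbb Q)$, write $x_\Delta$ for the image of $x$ in $K_j(\Delta)$. The product $x[V]$ is the element $x_{\Delta_V}$ of the summand $K_j(\Delta_V)$.

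**2.2. Definition.** Let $\Lambda$ be $\pi_*^s$ or $K_*(\mathbb Q)$. We say that $K_*(A)$ and $K_*(B)$ are *$\Lambda$-isomorphic up to degree $d$* if there are group isomorphisms $f_j:K_j(A)\to K_j(B)$, for $0\le j\le d$, such that $f_{i+j}(xy)=xf_j(y)$ whenever $x\in\Lambda_i$, $y\in K_j(A)$ and $i+j\le d$.

**2.3.** Let $\mathbb H$ be the quaternion algebra $(-1,-1)$ over $\mathbb Q$, and let $F$ be a number field. Denote by $K_2^+(F)$ the kernel of the real symbols on $K_2(F)$, and by $K_3^{ind}(F)$ the cokernel of $K_3^M(F)\to K_3(F)$. Let $w_2(F)$ be the largest integer $w$ such that $\operatorname{Gal}(F(\zeta_w)/F)$ is killed by 2. We use the following results.

**2.4. Theorem.**

1. *For a central division $F$-algebra $\Delta$, the reduced norm $K_1(\Delta)\to F^\times$ is injective. Its image consists of the elements which are positive at the real places where $\Delta$ ramifies.*
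2. *If $F$ is totally real, the reduced norm is an isomorphism $K_2(\mathbb H\otimes F)\to K_2^+(F)$. Its composite with $K_2(L)\to K_2(\mathbb H\otimes F)$, for a maximal subfield $L$, is the transfer $N_{L/F}$.*
3. *$K_3^M(F)\cong(\mathbb Z/2)^{r_1}$, where $r_1$ is the number of real places. The torsion subgroup of $K_3^{ind}(F)$ is cyclic of order $w_2(F)$, and $K_3^{ind}(\mathbb Q)\to K_3^{ind}(F)$ is injective.*
4. *$K_3(\mathbb Q)\cong\mathbb Z/48$, and $\pi_3^s\to K_3(\mathbb Q)$ is injective.*

**Proof.** See [CR, §45] for 1, [MS1, §17] for 2, [BT, Le, MS2] for 3, and [LS] and [We, Chapter VI] for 4. ∎

**2.5. Lemma.** *Suppose that $\Delta=\mathbb H\otimes F$ is a division algebra. Let $E=F(i)\subset\Delta$, and let $\sigma$ generate $\operatorname{Gal}(E/F)$. Let $\operatorname{ind}:K_*(E)\to K_*(\Delta)$ and $\operatorname{res}:K_*(\Delta)\to K_*(E)$ be extension and restriction of scalars. Then*
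$$\operatorname{ind}\circ\,\sigma=\operatorname{ind},\qquad \operatorname{ind}\circ\operatorname{res}=2,\qquad \operatorname{res}(x_\Delta)=2x_E\quad(x\in K_*(\mathbb Q)).$$

**Proof.** The automorphism $\sigma$ is induced by an inner automorphism of $\Delta$, which gives the first formula. The bimodule $\Delta\otimes_E\Delta$ has dimension 8 over $F$, and is a module over $\Delta\otimes_F\Delta^{op}\cong M_4(F)$. It is therefore isomorphic to $\Delta^2$. The last formula follows from $\dim_E\Delta=2$. ∎

## 3. Review of genotypes

**3.1.** We recall some facts from [B1, Chapter 9]. The *Roquette $p$-groups* are the cyclic ones and, for $p=2$, the generalized quaternion groups and the dihedral and semidihedral groups of order at least 16. Such a group $R$ has a unique faithful simple rational module $\Phi_R$.

A finite $p$-group $P$ has a family $\mathcal B$ of subgroups, called a *genetic basis*, with these properties:

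- each $R_S=N_P(S)/S$, for $S\in\mathcal B$, is a Roquette group;
- the modules $V(S)=\operatorname{Indinf}_{R_S}^P\Phi_{R_S}$ represent the simple $\mathbb QP$-modules, each exactly once;
- the functor $\operatorname{Indinf}$ identifies $\operatorname{End}(\Phi_{R_S})$ with $\operatorname{End}(V(S))$.

The genome is $\Gamma(P)=\prod_{S\in\mathcal B}R_S$. Exactly one factor is trivial, namely the one with $S=P$. The others are directly indecomposable. So $\Gamma(P)$ determines the list of genotypes.

**3.2.** The endomorphism algebra of $\Phi_{C_{p^n}}$ is $\mathbb Q(\zeta_{p^n})$. For $p=2$ the algebras fall into four families, where $\zeta=\zeta_{2^n}$:

| Family | Level | Genotype | Endomorphism algebra |
|---|---|---|---|
| C | $n\ge2$ | $C_{2^n}$ | $\mathbb Q(\zeta)$ |
| D | $n\ge2$ | $D_{2^{n+1}}$ if $n\ge3$; $\mathbf 1$ or $C_2$ if $n=2$ | $F_n=\mathbb Q(\zeta+\zeta^{-1})$ |
| S | $n\ge3$ | $SD_{2^{n+1}}$ | $F_n^-=\mathbb Q(\zeta-\zeta^{-1})$ |
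| Q | $n\ge2$ | $Q_{2^{n+1}}$ | $\mathbb H_n=\mathbb H\otimes F_n$ |

The fields of the families C and S split $\mathbb H$, because their local degrees at $2$ and $\infty$ are even.

**3.3.** Let $G$ be a finite nilpotent group with Sylow subgroups $G_p$. The fields $\mathbb Q(\zeta_{p^\infty})$ are linearly disjoint. Hence the simple factors of $\mathbb QG$ are the tensor products of one simple factor from each $\mathbb QG_p$.

In particular, for a simple $\mathbb QG$-module $V$, the algebra $\Delta_V$ is Morita equivalent to $\Delta\otimes\mathbb Q(\zeta_m)$, where $\Delta$ is in the table and $m$ is an odd divisor of $|G|$. We give $V$ the family and the level $n$ of $\Delta$. If $F$ is the centre of $\Delta_V$, then
$$E=F(i)=\mathbb Q(\zeta_{2^nm}).$$
Either $\Delta_V=F$, and we say that $V$ has *index 1*, or $V$ is in family Q and $\Delta_V=\mathbb H\otimes F$, and $V$ has *index 2*.

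## 4. K-theory and genome

The *height* of an element $y$ of an abelian group $M$ is $h(y)=\sup\{k\mid y\in2^kM\}\in\mathbb N\cup\{\infty\}$. Homomorphisms do not decrease heights.

**4.1. Lemma.** *Suppose that $K_*(A)$ and $K_*(B)$ are $\Lambda$-isomorphic up to degree $d$. Let $x_1,\dots,x_s\in\Lambda$ be homogeneous of degree at most $d$. Then there is a bijection $V\mapsto V'$ from the simple $A$-modules to the simple $B$-modules such that $h(x_t[V])=h(x_t[V'])$ for all $t$.*

**Proof.** For integers $k_1,\dots,k_s\geq 0$, consider the subgroup
$$L=\{y\in K_0(A)\mid h(x_ty)\ge k_t\text{ for all }t\}.$$
Multiplication by $x_t$ respects the decomposition in 2.1. So $L=\bigoplus_V2^{a_V}\mathbb Z[V]$, and $a_V=0$ if and only if $h(x_t[V])\ge k_t$ for all $t$. The number of such $V$ is the dimension of the image of $L$ in $K_0(A)/2$. It is therefore the same for $A$ and $B$. By inclusion and exclusion, these numbers determine how often each vector of heights occurs. ∎

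Let $G$ be nilpotent. Choose a prime $\ell$ congruent to 5 modulo 8 and to 1 modulo the odd part of $|G|$. Write $\ell=\pi\bar\pi$ in $\mathbb Z[i]$, and put
$$\xi=N_{\mathbb Q(i)/\mathbb Q}\{i,\pi\}\in K_2(\mathbb Q).$$

**4.2. Proposition.** *Let $V$ be a simple $\mathbb QG$-module of level $n$, and let $F$ be the centre of $\Delta_V$.*

1. *If $V$ has index 2, then $h(\eta[V])=\infty$. If $V$ has index 1, then $h(\eta[V])$ is $n-1$ in family C and $0$ in the other families.*
2. *If $V$ has index 1, then $h(\eta^2[V])=0$ if and only if $F$ does not split $\mathbb H$.*
3. *$h(\xi[V])$ is $n-2$ in index 1, and $n-1$ in index 2.*
4. *$h(\nu[V])$ is $n$ in index 2. In index 1, it is $n-2$ in family S and $n-1$ in the other families.*

**Proof.** Put $\Delta=\Delta_V$ and $E=F(i)$. Choose $\zeta\in E$ with $\zeta^{2^{n-2}}=i$.

*Assertion 1.* In index 2 the reduced norm of $-1$ is 1, so $\eta[V]=0$. In index 1, the element $-1$ is a $2^k$-th power in $F$ exactly when $\zeta_{2^{k+1}}\in F$.

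*Assertion 2.* The homomorphism $K_2(F)/2\to\operatorname{Br}(F)$ sends $\{-1,-1\}$ to the class of $\mathbb H\otimes F$. So the height is 0 if this algebra is not split. If $i\in F$, then $\{-1,-1\}=2\{i,-1\}$. If $i\notin F$ and $F$ splits $\mathbb H$, then $-1=N_{E/F}(z)$ for some $z$, and
$$\{-1,-1\}=N_{E/F}\{-1,z\}=2N_{E/F}\{i,z\}.$$

*Assertion 3.* By base change of the transfer,
$$\xi_E=\{i,\pi\}+\{-i,\bar\pi\}=2^{n-2}\big(\{\zeta,\pi\}+\{\zeta^{-1},\bar\pi\}\big).$$
Let $w$ be a place of $E$ above $\pi$. It is unramified, and its residue field has $\ell^{2^{n-2}}$ elements. So the 2-part of the multiplicative group of this field is cyclic of order $2^n$. The tame symbol of $\xi_E$ at $w$ is $i^{\pm1}$, which has order 4. Hence $h(\xi_E)=n-2$ and $h(2\xi_E)=n-1$.

This settles the case $F=E$. If $F\ne E$, then
$$\xi_F=N_{E/F}\{i,\pi\}=2^{n-2}N_{E/F}\{\zeta,\pi\},$$
and $h(\xi_F)\le h(\xi_E)$. Thus $h(\xi_F)=n-2$. In index 2, Lemma 2.5 gives
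$$\xi_\Delta=\operatorname{ind}\big((1+\sigma)\{i,\pi\}\big)=2^{n-1}\operatorname{ind}\{\zeta,\pi\},\qquad\operatorname{res}(\xi_\Delta)=2\xi_E.$$
Thus $h(\xi_\Delta)=n-1$.

*Assertion 4, index 1.* The image of the 2-adic cyclotomic character of $F$ is $1+2^n\mathbb Z_2$ in family C. It is generated by this group and $-1$ in the families D and Q, and by this group and $2^{n-1}-1$ in family S. So the 2-part $2^e$ of $w_2(F)$ is $2^n$ in family S and $2^{n+1}$ otherwise.

By Theorem 2.4 we have $\nu=2g$ for a generator $g$ of $K_3(\mathbb Q)$, and $g$ has order 24 in $K_3^{ind}(F)$. The heights of $g$, $\nu$, $2\nu$ in $K_3^{ind}(F)$ are therefore $e-3$, $e-2$, $e-1$. In particular $g_F=2^{e-3}y+z$ in $K_3(F)$, with $z$ in the image of $K_3^M(F)$. As $2z=0$, we get $\nu_F=2^{e-2}y$. Hence $h(\nu_F)=e-2$.

*Assertion 4, index 2.* The field $E$ is totally imaginary. So $K_3(E)=K_3^{ind}(E)$, and its 2-primary torsion subgroup $T$ is cyclic of order $2^{n+1}$. Since $\operatorname{res}(\nu_\Delta)=2\nu_E$ has height $n$, we have $h(\nu_\Delta)\le n$.

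For the reverse inequality, we construct $y\in K_3(\Delta)$ such that $\operatorname{res}(y)$ generates $T$. Write $\Delta=E\oplus Ej$ with $j^2=-1$, and let $R=\langle\zeta,j\rangle\cong Q_{2^{n+1}}$. The elements of $R$ have reduced norm 1. By Theorem 2.4, they lie in the commutator subgroup $GL(\Delta)'$ of $GL(\Delta)$. The space $(BGL(\Delta)')^+$ is simply connected, so the Hurewicz map $K_3(\Delta)\to H_3(GL(\Delta)')$ is onto. Choose $y$ mapping to the image of a generator of $H_3(R)\cong\mathbb Z/2^{n+1}$.

The representation $R\subset SL_2(E)\subset SL_2(\mathbb C)$ induces an injection $H_3(R)\to H_3(GL(\mathbb C))$, where $GL(\mathbb C)$ is discrete. We recall the classical reason (see [CS]). The Chern class $c_2\in H^4(GL(\mathbb C),\mathbb Z)$ vanishes with complex coefficients, so it is the Bockstein of a homomorphism $\hat c:H_3(GL(\mathbb C))\to\mathbb C/\mathbb Z$. Since $R$ acts freely on $S^3$, the restriction of $c_2$ to $R$, which is the Euler class, has order $|R|$. Thus $\hat c$ is injective on $H_3(R)$.

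It follows that the Hurewicz image of $\operatorname{res}(y)$ in $H_3(GL(E))$ has order $2^{n+1}$. The Hurewicz map of the H-space $BGL(E)^+$ has torsion kernel. So $\operatorname{res}(y)$ has finite order, divisible by $2^{n+1}$. After replacing $y$ by an odd multiple, $\operatorname{res}(y)$ generates $T$.

Now $\nu_E=2^{n-1}c\operatorname{res}(y)+t$, with $c\in\mathbb Z$ and $t$ of odd order. By Lemma 2.5,
$$\nu_\Delta=\operatorname{ind}(\nu_E)=2^ncy+\operatorname{ind}(t).$$
Elements of odd order have infinite height, so $h(\nu_\Delta)\ge n$. ∎

**4.3. Theorem.** *Let $G$ and $H$ be finite nilpotent groups. The following conditions are equivalent.*

1. *$\Gamma(G_p)\cong\Gamma(H_p)$ for every prime $p$.*
2. *$\mathbb QG$ and $\mathbb QH$ are Morita equivalent.*
3. *The spectra $K(\mathbb QG)$ and $K(\mathbb QH)$ are homotopy equivalent.*
4. *$K_*(\mathbb QG)$ and $K_*(\mathbb QH)$ are $\pi_*^s$-isomorphic up to degree 3.*
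5. *$K_*(\mathbb QG)$ and $K_*(\mathbb QH)$ are $K_*(\mathbb Q)$-isomorphic up to degree 2.*

**Proof.** Section 3 gives $1\Rightarrow2$, and 2.1 gives $2\Rightarrow3\Rightarrow4$ and $2\Rightarrow5$. Assume that 4 or 5 holds.

Let $k(G)$ be the rank of $K_0(\mathbb QG)$, and let $p$ be odd. By 3.3 and Theorem 2.4, the $p$-torsion part of $K_1(\mathbb QG)$ is $\Gamma(G_p)^e$, where $e=k(G)/k(G_p)$. Its $p$-rank is $e(k(G_p)-1)=k(G)-e$. So $K_0$ and $K_1$ determine $e$, and then $\Gamma(G_p)$. Hence $\Gamma(G_p)\cong\Gamma(H_p)$ for odd $p$.

Let $G'$ be the product of the odd Sylow subgroups of $G$, and put $\kappa=k(G')$. Let $\kappa_n$ be the number of simple factors of $\mathbb QG'$ whose centre $\mathbb Q(\zeta_m)$ is such that $F_n(\zeta_m)$ does not split $\mathbb H$. The trivial module shows that $\kappa_n\ge1$. By the previous paragraph, $\kappa$ and $\kappa_n$ are the same for $G$ and $H$.

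Let $c_n,d_n,s_n,q_n$ be the numbers of simple $\mathbb QG_2$-modules of level $n$ in the four families, with $s_2=0$. In case 4, put $x=\nu$. In case 5, put $x=\xi$, with $\ell$ chosen to suit both $G$ and $H$. By Lemma 4.1, the list of triples
$$\big(h(\eta[V]),\ h(\eta^2[V]),\ h(x[V])\big)$$
is the same for $G$ and $H$. By Proposition 4.2, the first entry gives the index of $V$, and the list determines the following numbers for each $n\ge2$.

- The number of modules with $h(\eta[V])=n-1$, which is $\kappa c_n$.
- The number of modules of index 2 and level $n$, which is $\kappa_nq_n$.
- The number of modules of index 1 and level $n$ with $h(\eta^2[V])=0$. These all belong to family D, and there are $\kappa_nd_n$ of them.
- If $x=\xi$, the number of modules of index 1 with $h(\xi[V])=n-2$, which is $\kappa(c_n+d_n+s_n)+(\kappa-\kappa_n)q_n$.
- If $x=\nu$, the number of modules of index 1 with $h(\nu[V])=n-1$, which is $\kappa(c_n+d_n+s_{n+1})+(\kappa-\kappa_n)q_n$.

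So all of $c_n,q_n,d_n,s_n$ are determined. The genotype $C_2$ occurs $d_2-1$ times. Therefore $\Gamma(G_2)\cong\Gamma(H_2)$. ∎

## 5. Explicit transfer maps

Let $p$ be any prime, and let $P$ be a finite $p$-group with genetic basis $\mathcal B$. For $S\in\mathcal B$, define a group $\mu(S)$ of automorphisms of $V(S)$ as follows. It is trivial if $R_S$ is quaternion, it is $\{\pm\mathrm{Id}\}$ if $p=2$ and $S=P$, and it is the centre $Z(R_S)$ otherwise. For odd $p$ we have $\prod_S\mu(S)=\Gamma(P)$.

**5.1. Proposition.** *The maps $a\mapsto[V(S),a]$ induce an isomorphism from $\prod_{S\in\mathcal B}\mu(S)$ to the $p$-torsion part ${}_pK_1(\mathbb QP)$. The $p$-biset functor $P\mapsto{}_pK_1(\mathbb QP)$ is rational.*

**Proof.** If $R_S$ is not quaternion, then by 3.2 the group $\mu(S)$ consists of all $p$-power roots of unity in the field $\operatorname{End}V(S)$. If $R_S$ is quaternion, the corresponding summand of $K_1$ is the group of totally positive elements of a real field, which is torsion free.

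Rationality means that induction-inflation identifies the sum of the faithful parts of the values at the $R_S$ with the value at $P$ [B1, Chapter 10]. Deflation from $R_S$ to $R_S/N$ is the projection onto the summands of the modules on which $N$ acts trivially. So the faithful part at $R_S$ is the summand of $\Phi_{R_S}$. By 3.1, it maps isomorphically onto the summand of $V(S)$. ∎

The splitting used in the second paragraph goes back to [HTW].

**5.2.** Let $R$ be a Roquette group which is not quaternion, and put $F=\operatorname{End}(\Phi_R)$, so that $Z(R)\subset F^\times$. The $F$-dimension of $\Phi_R$ is 1 if $R$ is cyclic and 2 otherwise.

Let $\Omega$ be a finite left $R$-set, with an automorphism $a$ written on the right. For each orbit $\omega$ of $R\times\langle a\rangle$, choose $u\in\omega$. Let $X$ be the stabilizer of $u$ in $R$, let $l=|R\backslash\omega|$, and choose $r\in N_R(X)$ with $ua^l=ru$. Define $t_\omega\in F^\times$ as follows.

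- (i) Suppose that $R$ is cyclic and $X=\mathbf 1$, or that $X$ is non-central of order 2. Then $N_R(X)=X\times Z(R)$, so we can take $r\in Z(R)$. Put $t_\omega=(-1)^{l-1}r$.
- (ii) If $R$ is not cyclic and $X=\mathbf 1$, put $t_\omega=\det_F(r\mid\Phi_R)=\pm1$.
- (iii) In all other cases, put $t_\omega=1$.

The *signed transfer* is $\operatorname{Ver}^\pm(\Omega,a)=\prod_\omega t_\omega$.

**5.3. Lemma.** *$\operatorname{Ver}^\pm(\Omega,a)$ is the determinant of $a$ on the $F$-vector space $\operatorname{Hom}_{\mathbb QR}(\Phi_R,\mathbb Q\Omega)$.*

**Proof.** We may assume that $\Omega=\omega$. The space is a sum of $l$ blocks permuted cyclically by $a$, one of which is $M=\operatorname{Hom}_{\mathbb QR}(\Phi_R,\mathbb QRu)$. Its dimension is $d=\dim_F\Phi_R^X$. So the determinant is $(-1)^{(l-1)d}\det(a^l\mid M)$.

In case (i) we have $d=1$, and $a^l$ acts as the scalar $r$. In case (ii) we have $d=2$, the block $M$ is the dual of $\Phi_R$, and $a^l$ acts as the transpose of $r$. In case (iii) the group $X$ contains the central subgroup of order $p$, so $d=0$. ∎

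Suppose that $S\neq P$ and that $R_S$ is not quaternion. Let $S_0/S\le R_S$ be trivial if $R_S$ is cyclic, and non-central of order 2 otherwise. Let $S_1/S$ be the product of $S_0/S$ with the central subgroup of order $p$ of $R_S$.

**5.4. Theorem.** *Let $Q$ be another finite $p$-group and $U$ a finite $(Q,P)$-biset. Let $T$ belong to a genetic basis of $Q$, with $R_T$ not quaternion. The component $\mu(S)\to\mu(T)$ of the map ${}_pK_1(\mathbb QP)\to{}_pK_1(\mathbb QQ)$ induced by $U$ is as follows.*

1. *If $S\ne P$ and $R_S$ is not quaternion, it is*
$$a\longmapsto\operatorname{Ver}^\pm(T\backslash U/S_0,a)\cdot\operatorname{Ver}^\pm(T\backslash U/S_1,a)^{-1}.$$
2. *If $S=P$ and $p=2$, it sends $-1$ to $(-1)^e$, where $e$ is the number of $R_T$-orbits on $T\backslash U/P$ whose stabilizers are as in (i).*

**Proof.** The kernel of $\mathbb Q(N_P(S)/S_0)\to\mathbb Q(N_P(S)/S_1)$ is a sum of faithful simple $\mathbb QR_S$-modules, and has the dimension of $\Phi_{R_S}$. It is therefore $\Phi_{R_S}$. Inducing to $P$ and tensoring with $\mathbb QU$ gives an exact sequence
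$$0\to\mathbb QU\otimes_{\mathbb QP}V(S)\to\mathbb Q(U/S_0)\to\mathbb Q(U/S_1)\to0.$$
It is compatible with $a$, which acts on the last two terms by right multiplication. For any finite $Q$-set $Y$,
$$\operatorname{Hom}_{\mathbb QQ}(V(T),\mathbb QY)\cong\operatorname{Hom}_{\mathbb QR_T}(\Phi_{R_T},\mathbb Q(T\backslash Y)).$$
The $T$-component of $[\mathbb QY,a]$ is the determinant of $a$ on this space. Assertion 1 now follows from Lemma 5.3. For Assertion 2, take $Y=U/P$. By the proof of Lemma 5.3, the dimension of the space is congruent to $e$ modulo 2. ∎

For odd $p$ the signs disappear, and $\operatorname{Ver}^\pm$ is the generalized transfer of [B2, §5] for the left free part of $\Omega$.

## 6. Differences of group algebras

**6.1.** Let $\mathcal M$ be the free abelian group on the isomorphism classes of division algebras. Put $[A]=\sum_V[\Delta_V]\in\mathcal M$, and write $[G]$ for $[\mathbb QG]$. Two algebras have the same class exactly when they are Morita equivalent. The tensor product makes $\mathcal M$ a ring, with unit $[\mathbb Q]$.

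For a finite $L$-set $X$, put $\langle X\rangle_L=\sum_x[L_x]$, where $x$ runs through representatives of the orbits. This extends linearly to the Burnside group of $L$. If $W$ is a finite $\mathbb F_2L$-module, then $\mathbb QW$ is the algebra of rational functions on the dual $W^*$. Clifford theory then gives
$$[W\rtimes L]=\langle W^*\rangle_L.\tag{$*$}$$

**6.2. Theorem.** *Let $L_1,\dots,L_r$ be finite groups, and let $x\in\mathcal M$ be an integral combination of the $[L_j]$. There exist an integer $N\ge1$ and groups $G,H$ of the same order such that*
$$[G]-[H]=Nx.$$
*Each of $G$ and $H$ has a normal 2-subgroup with quotient $L=L_1\times\dots\times L_r$.*

**Proof.** By adding a trivial group if necessary, assume that $r\ge2$.

*Step 1.* Let $W_j=\mathbb F_2L_j$, a self-dual module. A subgroup $J$ of $L_j$ has $4^{k|L_j:J|}$ fixed points on $W_j^{2k}$. Put
$$f_j(t)=\prod_{e=0}^{|L_j|-1}(t-4^e)=\sum_kf_{j,k}t^k.$$
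The virtual $L_j$-set $\sum_kf_{j,k}W_j^{2k}$ has $f_j(4^{|L_j:J|})$ fixed points under $J$. This number is zero for $J\ne\mathbf 1$ and positive for $J=\mathbf 1$. So this virtual set is $N_j$ times the free orbit, for some $N_j\ge1$. By $(*)$,
$$\sum_kf_{j,k}[W_j^{2k}\rtimes L_j]=N_j[\mathbb Q],\qquad\text{and}\qquad\sum_kf_{j,k}=f_j(1)=0.$$

For a finite $\mathbb F_2L$-module $U$, put $\theta(U)=[(U\oplus U^*)\rtimes L]$. Then $\theta(\bigoplus_jW_j^{k_j})=\prod_j[W_j^{2k_j}\rtimes L_j]$. Multiply $[L_i]$ by the above identities for all $j\ne i$. This writes $(\prod_{j\ne i}N_j)[L_i]$ as an integral combination of classes $\theta(U)$, whose coefficients add up to zero. Hence, with $N=\prod_jN_j$,
$$Nx=\sum_{a\in I}\big(\theta(U_a)-\theta(U'_a)\big)$$
for a finite set $I$ and modules $U_a,U'_a$. Adding pairs of zero modules, we may take $I=\mathbb F_2^s$ with $s\geq 1$.

*Step 2.* We use a simple case of Valiant's method [Va] for writing polynomials as determinants. Let $\lambda=(\lambda_0,\dots,\lambda_s)\in\mathbb F_2^{s+1}$, $a\in I$ and $\varepsilon\in\mathbb F_2$. Define an endomorphism $m_{a,\varepsilon}(\lambda)$ of $\mathbb F_2^{s+1}$ by
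$$(y_j)\longmapsto(\lambda_0y_j+w_jy_{j-1}),$$
where indices are taken modulo $s+1$, and
$$w_0=\varepsilon\lambda_0,\qquad w_j=\lambda_j+(1+a_j)\lambda_0\quad(1\le j\le s).$$
This endomorphism depends linearly on $\lambda$. If $\lambda_0=0$, it does not depend on $\varepsilon$.

If $\lambda_0=1$, its kernel is given by $y_j=w_jy_{j-1}$ for all $j$. The kernel is zero unless all $w_j$ equal 1, that is, unless $\varepsilon=1$ and $\lambda=(1,a)$. In that case it has dimension 1.

*Step 3.* Consider the $\mathbb F_2L$-module and its endomorphisms
$$B=\bigoplus_{a\in I}\big(\mathbb F_2^{s+1}\otimes U_a\big)\oplus\big(\mathbb F_2^{s+1}\otimes U'_a\big),$$
$$M_\varepsilon(\lambda)=\bigoplus_{a\in I}\big(m_{a,\varepsilon}(\lambda)\otimes1\big)\oplus\big(m_{a,1+\varepsilon}(\lambda)\otimes1\big).$$
The group $B\rtimes L$ acts linearly on $X_\varepsilon=\mathbb F_2^{s+1}\oplus B$ by
$$(b,g)\cdot(\lambda,y)=\big(\lambda,\ gy+M_\varepsilon(\lambda)b\big).$$
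Put $G=X_1^*\rtimes(B\rtimes L)$ and $H=X_0^*\rtimes(B\rtimes L)$. By $(*)$, their classes are $\sum_\lambda\langle\{\lambda\}\times B\rangle_{B\rtimes L}$, for $\varepsilon=1$ and $\varepsilon=0$ respectively. The terms with $\lambda_0=0$ are the same in both sums.

Let $\lambda=(1,a)$ and $\varepsilon=1$. By Step 2, the kernel of $M_1(\lambda)$ is isomorphic to $U_a$, and its image has an $L$-stable complement $C\cong U_a$. The orbits of $B\rtimes L$ on $\{\lambda\}\times B$ correspond to the orbits of $L$ on $C$. The stabilizer of $(\lambda,y)$, for $y\in C$, is $\ker M_1(\lambda)\rtimes L_y$. So the term for $\lambda$ is
$$\sum_{y\in[L\backslash U_a]}[U_a\rtimes L_y]=\langle U_a\rangle_{U_a\rtimes L}=\theta(U_a),$$
by $(*)$ again, the normal subgroup $U_a$ acting trivially on the set $U_a$. For $\varepsilon=0$ the same argument gives $\theta(U'_a)$. Therefore $[G]-[H]=Nx$. ∎

**6.3. Remark.** Suppose that $x=[A]-[A']$, where $[A]$ and $[A']$ have no term in common. Then $\mathbb QG$ and $\mathbb QH$ are Morita equivalent to $C\times A^N$ and $C\times A'^N$, for the same algebra $C$.

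## 7. Examples

**7.1. Proposition.** *The groups $D_{32}$ and $SD_{32}$ have non-isomorphic genomes, but $K_*(\mathbb QD_{32})$ and $K_*(\mathbb QSD_{32})$ are $K_*(\mathbb Q)$-isomorphic up to degree 1.*

**Proof.** The two algebras are $\mathbb QD_{16}\times M_2(F_4)$ and $\mathbb QD_{16}\times M_2(F_4^-)$. So the genomes differ, and it is enough to find an isomorphism $F_4^\times\cong(F_4^-)^\times$ which is the identity on $\mathbb Q^\times$.

Let $F$ be either field. It is cyclic of degree 4, it contains $\sqrt2$, and its roots of unity are $\pm1$. Let $\sigma$ generate its Galois group. The map $y\mapsto\sigma(y)/y$ from $F^\times$ to the free abelian group $F^\times/\{\pm1\}$ has kernel $\Sigma=\mathbb Q^\times\cup\sqrt2\,\mathbb Q^\times$. Its image is free, and has countably infinite rank because infinitely many primes split in $F$. Thus $F^\times\cong\Sigma\times\mathbb Z^{(\mathbb N)}$ in both cases. ∎

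**7.2. Proposition.** *There are 2-groups $P$ and $Q$ of the same order, with non-isomorphic genomes, such that $K_*(\mathbb QP)$ and $K_*(\mathbb QQ)$ are $\pi_*^s$-isomorphic up to degree 2.*

**Proof.** For $n\ge2$ we have $[D_{2^{n+1}}]-[Q_{2^{n+1}}]=[F_n]-[\mathbb H_n]$. So Theorem 6.2 applies, with 2-groups $L_j$, to $x=[A]-[A']$, where
$$A=F_2^{\,2}\times\mathbb H_3^{\,3}\times F_4,\qquad A'=\mathbb H_2^{\,2}\times F_3^{\,3}\times\mathbb H_4.$$
The resulting 2-groups have different genomes, since $x\ne0$. By Remark 6.3, it remains to compare the diagrams
$$\mathcal K=\big(K_0\xrightarrow{\eta}K_1\xrightarrow{\eta}K_2\big)$$
of $A$ and $A'$.

The field $F_n$ has $r=2^{n-2}$ real places. The elements of $F_n^\times$ which are positive at the first place form a free abelian group. This group maps onto the group of signs at the other places. By a change of basis, we can write
$$F_n^\times=\{\pm1\}\times\langle u_2,\dots,u_r\rangle\times M_n,$$
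where the signs of the $u_j$ are independent and $M_n$ is totally positive. The $r$ symbols $\{-1,-1\},\{-1,u_2\},\dots,\{-1,u_r\}$ have order 2, and form a basis of a complement to $K_2^+(F_n)$ in $K_2(F_n)$.

By Theorem 2.4, the reduced norms identify $K_1(\mathbb H_n)$ with $\langle u_2^2,\dots,u_r^2\rangle\times M_n$, and $K_2(\mathbb H_n)$ with $K_2^+(F_n)$. They commute with $\eta$ by the projection formula, because every element of $K_1(\mathbb H_n)$ comes from a maximal subfield. Put $\mathcal N_n=(0\to M_n\xrightarrow{\eta}K_2^+(F_n))$. Then
$$\mathcal K(F_n)\cong\mathcal N_n\oplus(\mathbb Z\twoheadrightarrow\mathbb Z/2\xrightarrow{\sim}\mathbb Z/2)\oplus(0\to\mathbb Z\twoheadrightarrow\mathbb Z/2)^{r-1},$$
$$\mathcal K(\mathbb H_n)\cong\mathcal N_n\oplus(\mathbb Z\to0\to0)\oplus(0\to\mathbb Z\to0)^{r-1}.$$
For $n=2,3,4$ we have $r-1=0,1,3$. So both $\mathcal K(A)$ and $\mathcal K(A')$ are the sum of $\mathcal N_2^2\oplus\mathcal N_3^3\oplus\mathcal N_4$ and of three copies of each of the four other diagrams. ∎

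Thus the degrees in Theorem 4.3 are optimal. The last example shows that "nilpotent" cannot be replaced by "solvable".

**7.3. Theorem.** *There are finite solvable groups $G$ and $H$ of the same order such that:*

1. *the spectra $K(\mathbb QG)$ and $K(\mathbb QH)$ are equivalent, by a map inducing an isomorphism of graded $K_*(\mathbb Q)$-modules;*
2. *the centres of $\mathbb QG$ and $\mathbb QH$ are not isomorphic.*

**Proof.** For $p=2,3$, let $\Pi_p=C_p\times C_p$. Let $X_p$ be the $\Pi_p$-set formed by one free orbit and $p$ fixed points. Let $Y_p=\bigsqcup_C\Pi_p/C$, where $C$ runs through the $p+1$ subgroups of order $p$.

The ring $\mathbb Z[1/p]\Pi_p$ is the product of a trivial block and of one block for each $C$. Each of $\mathbb Z[1/p]X_p$ and $\mathbb Z[1/p]Y_p$ is the sum of $p+1$ copies of the trivial block and one copy of each other block. They are therefore isomorphic. Clearing denominators gives equivariant maps
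$$f:\mathbb ZX_2\rightleftarrows\mathbb ZY_2:f',\qquad g:\mathbb ZX_3\rightleftarrows\mathbb ZY_3:g',$$
with $ff'$ and $f'f$ equal to $2^a$, and $gg'$ and $g'g$ equal to $3^b$. Choose integers $u,v$ with $2^au+3^bv=1$. Consider the sets
$$X=(X_2\times X_3)\sqcup(Y_2\times Y_3),\qquad Y=(Y_2\times X_3)\sqcup(X_2\times Y_3),$$
acted on by $\Pi=\Pi_2\times\Pi_3$. The matrices
$$\begin{pmatrix}f\otimes1&-v(1\otimes g')\\ 1\otimes g&u(f'\otimes1)\end{pmatrix},\qquad\begin{pmatrix}u(f'\otimes1)&v(1\otimes g')\\ -1\otimes g&f\otimes1\end{pmatrix}$$
are mutually inverse $\Pi$-isomorphisms between $\mathbb ZX$ and $\mathbb ZY$.

Realize $\Pi$ as the Galois group over $\mathbb Q$ of the compositum of $\mathbb Q(\zeta_8)$ with the cubic subfields of $\mathbb Q(\zeta_7)$ and $\mathbb Q(\zeta_9)$. Let $A$ and $A'$ be the étale algebras corresponding to $X$ and $Y$. The point stabilizers in $X$ have order $1,4,9,36$ or $6$, and those in $Y$ have order $2,18,3$ or $12$. So $A$ and $A'$ have no simple factor in common.

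The Grothendieck group of $(A',A)$-bimodules is the group of $\Pi$-invariant integer matrices indexed by $Y\times X$, and the tensor product corresponds to the matrix product (see [TV, §2]). Our two matrices thus give mutually inverse virtual bimodules. By 2.1, they induce an equivalence $K(A)\simeq K(A')$ which is $K_*(\mathbb Q)$-linear on homotopy groups.

Next, the class of any abelian number field $F$ is an integral combination of classes of metabelian groups. Indeed, let $F\subset\mathbb Q(\zeta_n)$ and $J=\operatorname{Gal}(\mathbb Q(\zeta_n)/F)$. For $d\mid n$, the algebra $\mathbb Q(C_d\rtimes J)$ is the product of the skew group algebras $\mathbb Q(\zeta_e)\rtimes J$, for $e\mid d$. Moreover $\mathbb Q(\zeta_n)\rtimes J$ is a matrix algebra over $F$. Möbius inversion gives
$$[F]=\sum_{d\mid n}\mu(n/d)\,[C_d\rtimes J].$$

Theorem 6.2 therefore applies to $x=[A]-[A']$, and yields solvable groups $G$ and $H$ of the same order. By Remark 6.3, their group algebras are Morita equivalent to $C\times A^N$ and $C\times A'^N$. This proves Assertion 1. The classes of their centres differ by $Nx\ne0$, which proves Assertion 2. ∎
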